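\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LIP}{\mathbf{LIP}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\IS}{\mathbf{I\Sigma}_1}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\CON}{\mathsf{1CON}}
\newcommand{\FMP}{\mathsf{FMP}}
\newcommand{\ABS}{\mathsf{ABS}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\Nn}{\boldsymbol{N}}
\newcommand{\lfp}{\mathit{lfp}}
\newcommand{\cf}{\vdash^{cf}}
\newcommand{\To}{\Rightarrow}
\newcommand{\lo}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
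\newcommand{\zero}{\mathbf{0}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\Cls}{\mathcal{C}}
\newcommand{\rL}{\mathsf{L}}
\newcommand{\rR}{\mathsf{R}}

\begin{document}

\title[A short proof of the Takeuti correspondence]{A short proof of the
Takeuti correspondence for parameter-free second order logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terui showed that cut elimination for the parameter-free fragment $\LIP_m$ of
second order intuitionistic logic is equivalent, over $\IS$, to the
1-consistency of the theory $\ID^i_m$ of $m$ times iterated inductive
definitions. His proof passes through a hierarchy of infinitary calculi with
Buchholz' $\Omega$-rule.

We give a proof that needs no auxiliary calculus. It shows that the usual
model of Maehara and Okada can be defined in $\ID_m$, one formula at a time.
Kleene's basis theorem handles each layer of set quantifiers by one inductive
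definition, which is one too many in total. The new observation is that the
innermost layer needs none: there a quantifier over all reducibility
candidates may be restricted to the candidates given by variables. All sequents
are treated at once, so the passage from partial to complete cut elimination
also disappears.
\end{abstract}

\maketitle

\section*{Introduction}

A second order formula is \emph{parameter-free} if no subformula that begins
with a set quantifier has a free set variable. The calculus $\LIP_m$ is second
order intuitionistic logic restricted to such formulas, with set quantifiers
nested at most $m+1$ deep. It is easy to prove that $\LIP_m$ admits cut
elimination if a strong metatheory is allowed. The problem is to prove it with
exactly the means required. Terui \cite{Terui18} determined these means in the
following theorem, which he calls the \emph{Takeuti correspondence}.

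\begin{main}
For every $m<\omega$,
$$\IS\vdash \CE(\LIP_m)\leftrightarrow\CON(\ID^i_m).$$
The same holds with the classical theory $\ID_m$ in place of $\ID^i_m$.
\end{main}

Here $\CE(\LIP_m)$ says that every derivable sequent, first order or not, has a
cut-free derivation. Our aim is a simpler proof of this theorem.

\subsection*{Earlier proofs}
The implication from left to right follows Takeuti's method of relativization
\cite{Takeuti58}. For the converse one has to prove each instance of cut
elimination in $\ID_m$, and two techniques are available.

The first is the model of Maehara \cite{Maehara91} and Okada \cite{Okada02}.
Its truth values are sets of contexts, and its set variables range over an
analogue of Girard's reducibility candidates. It gives a short proof of cut
elimination for full second order logic. However, each set quantifier is
interpreted by a set quantifier of the metatheory, and $\ID_m$ has none.

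The second is Buchholz' $\Omega$-rule \cite{Buchholz81}, which replaces
$\forall X.\xi$ by the collection of lower level contexts that derive $\xi(Y)$
for a fresh $Y$. Altenkirch and Coquand \cite{AC01}, Aehlig \cite{Aehlig05}, and
Akiyoshi and Terui \cite{AT16} obtain sharp bounds for parameter-free systems
from this idea. The proof in \cite{Terui18} defines a hierarchy of infinitary
calculi with $\Omega$-rules, proves substitution, cut elimination and collapsing
lemmas for them, and builds a Heyting algebra from one of them. This yields cut
elimination for first order sequents. Arbitrary sequents are then reached by
adapting a theorem of P\"appinghaus \cite{Pappinghaus83}.

\subsection*{Contents of this paper}
We show that the first technique suffices. Call a family of candidates a
\emph{basis} for $\xi(X)$ if quantifying $X$ over this family gives the same
truth values as quantifying over all candidates. A definable basis indexed by
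numbers turns a set quantifier into a number quantifier. We find bases in two
ways.
\begin{enumerate}
\item If $\xi$ is first order, the candidates given by the set variables form a
basis. This basis is arithmetical (Lemma \ref{l-key}).
\item If the truth value of $\xi$ is definable in $\ID_k$, then $\xi$ has a
basis definable in $\ID_{k+1}$ (Lemma \ref{l-higher}).
\end{enumerate}
So $m+1$ layers of quantifiers require $m$ inductive definitions, and the usual
soundness argument finishes the proof. None of the infinitary calculi, the
lemmas about them, or the theorem of P\"appinghaus is needed. We assume only
elementary facts about sequent calculus, the double negation translation and
the arithmetization of syntax.

Most ingredients are known. The algebra and the candidates are those of Maehara
and Okada, in the presentation of \cite{Terui18}. Statement (2) is an
application of Kleene's basis theorem \cite[Chapter III]{Sacks90}; its use of
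well-founded parts of trees is familiar from the reduction of
$\Pi^1_1$-comprehension to inductive definitions \cite{Feferman70,BFPS81}. To
prove (1) we use semivaluations \cite{Schuette60,Girard87}. Arai \cite{Arai17}
defines them with pairs of Boolean values and notes that they are sound for
cut-free derivations; Section \ref{s-semi} gives the Heyting version.

What we believe to be new is statement (1) for the Maehara--Okada model, and the
proof that results from it. Two earlier results are close to (1). Terui
\cite[Section 4]{Terui18}, extending \cite{AC01}, proves an analogous fact for
the MacNeille completion of the first order Lindenbaum algebra, where all
contexts are first order. Akiyoshi and Mints \cite{AM11} admit second order
contexts in the $\Omega$-rule by marking formulas as explicit or implicit in an
infinitary calculus. The division of formulas into two classes in our proof of
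(1) is a semantic relative of their marking.

\subsection*{Outline}
Section \ref{s-setting} fixes the systems and proves the easy implication.
Section \ref{s-semi} introduces the algebra and its semivaluations. Section
\ref{s-bases} constructs the bases. Section \ref{s-cut} derives cut elimination
and the Main Theorem.

\section{Arithmetic and parameter-free logic}\label{s-setting}

The number $m$ is fixed from now on.

\subsection{Arithmetic}
An \emph{abstract} is an expression $\tau=\lambda x.\varphi(x)$, and $\tau(t)$
means $\varphi(t)$. Let $\ID_0:=\PA$. The theory $\ID_{k+1}$ has a predicate
symbol $I_\theta$ for each formula $\theta(X,x)$ in the language of $\ID_k$,
extended by a set variable $X$, such that $X$ occurs only positively and no
variable other than $X,x$ is free. Its new axioms are
$$
\begin{array}{ll}
(\lfp_1) & \forall x(\theta(I_\theta,x)\to I_\theta(x)),\\
(\lfp_2) & \forall x(\theta(\tau,x)\to\tau(x))\to\forall x(I_\theta(x)\to\tau(x)).
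\end{array}
$$
Induction and $(\lfp_2)$ range over the whole language. The theory $\ID^i_k$ has
the same axioms and intuitionistic logic. These are the definitions of
\cite{Terui18}; in particular, strict positivity is not required.

We keep finitely many function symbols: $0,s,+,\cdot$, a primitive recursive
$\mathsf t$ such that $\exists x.\,\mathsf t(n,x)=0$ is a universal $\Sigma^0_1$
formula, and those needed to define them. Any other primitive recursive
function symbol can be eliminated through its $\Sigma^0_1$ graph, by the usual
primitive recursive translation of proofs. With this convention the evaluation
of terms is primitive recursive. Let $E$ be the finite set of universal axioms
for equality and for these symbols.

Put $\sigma_n:=\exists x.\,\mathsf t(\bar n,x)=0$. Every $\Sigma^0_1$ sentence is
equivalent in $\HA$ to some $\sigma_n$, with $n$ found primitive recursively. The
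sentence $\CON(T)$ says that $T\vdash\sigma_n$ implies
$\exists x.\,\mathsf t(n,x)=0$, for all $n$.

The following well-known lemma lets us use classical logic. We recall the proof,
by Friedman's translation \cite{Friedman78}.

\begin{lem}\label{l-friedman}
$\IS$ proves that $\ID_m\vdash\sigma_n$ implies $\ID^i_m\vdash\sigma_n$. Hence
$\IS\vdash\CON(\ID_m)\leftrightarrow\CON(\ID^i_m)$.
\end{lem}

\begin{proof}
Write ${\sim}\varphi$ for $\varphi\to\sigma_n$. Obtain $\varphi^K$ from $\varphi$
by replacing $\bot$ with $\sigma_n$, prefixing ${\sim\sim}$ to every other
subformula, and recursively replacing $I_\theta$ with $I_{\theta^K}$. This is
legitimate because $\theta^K$ is still positive in $X$ and $\sigma_n$ is an
arithmetical sentence. The translation takes classical logic to intuitionistic
logic, and ${\sim\sim}\varphi^K\to\varphi^K$ is provable. Therefore
$\theta(\tau,x)^K$ is equivalent to $\theta^K(\tau^K,x)$, and the translations of
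$(\lfp_1)$, $(\lfp_2)$ and induction follow from the corresponding axioms for
$\theta^K$ and $\tau^K$. The remaining axioms imply their own translations.
Finally $\sigma_n^K\to\sigma_n$ holds, since ${\sim}(\mathsf t(\bar n,x)=0)$ does.
The transformation of proofs is primitive recursive.
\end{proof}

\subsection{Parameter-free logics}
Fix a primitive recursive first order language that contains the language of
$\PA$. Let $\FMP_{-1}$ be the set of \emph{first order} formulas. They are built
from atoms $p(\vec t)$, $X(t)$ and $\bot$ by $\wedge,\vee,\to$ and quantifiers
$Qx$, where $Q\in\{\forall,\exists\}$. For $k\ge0$, the set $\FMP_k$ is built in
the same way from the atoms and the formulas $QX.\xi$ with $\xi\in\FMP_{k-1}$ and
$\FV(\xi)\subseteq\{X\}$. Here $\FV$ denotes the set of free set variables. Let
$\ABS_k$ be the set of abstracts over $\FMP_k$. Formulas are identified up to
renaming of bound variables.

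A \emph{context} is a finite subset of $\FMP_m$. A \emph{sequent}
$\Gamma\To\Pi$ consists of a context $\Gamma$ and a set $\Pi$ of at most one
formula of $\FMP_m$. The rules of $\LIP_m$ are shown in Figure \ref{f-rules}. To
treat both sorts together, we let $v,w$ be variables of either sort, and $e$ a
term or a member of $\ABS_m$ according to the sort. We write
$\cf\Gamma\To\Pi$ for cut-free derivability in $\LIP_m$.

\begin{figure}[ht]
$$
\begin{array}{cc}
\varphi,\Gamma\To\varphi\quad(\mathsf{id}) &
\dfrac{\Gamma\To\varphi\quad\varphi,\Gamma\To\Pi}{\Gamma\To\Pi}\ (\mathsf{cut})\\[3ex]
\bot,\Gamma\To\Pi\quad(\bot\rL) &
\dfrac{\Gamma\To}{\Gamma\To\bot}\ (\bot\rR)\\[3ex]
\dfrac{\varphi_i,\Gamma\To\Pi}{\varphi_1\wedge\varphi_2,\Gamma\To\Pi}\ (\wedge\rL) &
\dfrac{\Gamma\To\varphi_1\quad\Gamma\To\varphi_2}{\Gamma\To\varphi_1\wedge\varphi_2}\ (\wedge\rR)\\[3ex]
\dfrac{\varphi_1,\Gamma\To\Pi\quad\varphi_2,\Gamma\To\Pi}{\varphi_1\vee\varphi_2,\Gamma\To\Pi}\ (\vee\rL) &
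\dfrac{\Gamma\To\varphi_i}{\Gamma\To\varphi_1\vee\varphi_2}\ (\vee\rR)\\[3ex]
\dfrac{\Gamma\To\varphi\quad\psi,\Gamma\To\Pi}{\varphi\to\psi,\Gamma\To\Pi}\ ({\to}\rL) &
\dfrac{\varphi,\Gamma\To\psi}{\Gamma\To\varphi\to\psi}\ ({\to}\rR)\\[3ex]
\dfrac{\varphi(e),\Gamma\To\Pi}{\forall v.\varphi(v),\Gamma\To\Pi}\ (\forall\rL) &
\dfrac{\Gamma\To\varphi(w)}{\Gamma\To\forall v.\varphi(v)}\ (\forall\rR)\\[3ex]
\dfrac{\varphi(w),\Gamma\To\Pi}{\exists v.\varphi(v),\Gamma\To\Pi}\ (\exists\rL) &
\dfrac{\Gamma\To\varphi(e)}{\Gamma\To\exists v.\varphi(v)}\ (\exists\rR)
\end{array}
$$
\caption{The rules of $\LIP_m$. The variable $w$ is not free in the conclusion.}
\label{f-rules}
\end{figure}

The set $\FMP_m$ is closed under substitution of $e$ for $v$, because a free set
variable never lies in the scope of a set quantifier. By the usual induction,
with renaming of eigenvariables, such substitutions and weakening of the context
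preserve cut-free derivability and do not increase the height of a derivation.

\subsection{From cut elimination to 1-consistency}
This direction is proved essentially as in \cite{Terui18}.

\begin{thm}\label{t-easy}
$\IS\vdash\CE(\LIP_m)\to\CON(\ID^i_m)$.
\end{thm}

\begin{proof}
Let $\Sub(\tau):=\forall xy(x=y\wedge\tau(x)\to\tau(y))$. Let $0\le k\le m$, and
let $\eta(X,x)\in\FMP_{k-1}$ be positive in $X$ with no other free variables.
Define $\mu\eta\in\ABS_k$ by
$$\mu\eta(y):=\forall X.\ \Sub(X)\wedge\forall x(\eta(X,x)\to X(x))\to X(y).$$
For every $\tau\in\ABS_m$, the calculus $\LIP_m$ derives
\begin{enumerate}
\item[(a)] $\Sub(\mu\eta)$,
\item[(b)] $\Sub(\tau)\wedge\forall x(\eta(\tau,x)\to\tau(x))\to
\forall x(\mu\eta(x)\to\tau(x))$,
\item[(c)] $\forall x(\eta(\mu\eta,x)\to\mu\eta(x))$.
\end{enumerate}
The first two are immediate from the quantifier rules. For (c), assume $\Sub(X)$
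and $\forall x(\eta(X,x)\to X(x))$. Then $\mu\eta$ is contained in $X$ by (b), so
$\eta(\mu\eta,x)$ implies $\eta(X,x)$ by positivity, and hence $X(x)$.

Let $\Nn:=\mu\bigl(x=0\vee\exists y(X(y)\wedge x=s(y))\bigr)\in\ABS_0$. Obtain
$\varphi^*$ from an $\ID_m$-formula $\varphi$ by relativizing its quantifiers to
$\Nn$ and recursively replacing $I_\theta$ with
$\mu(\Nn(x)\wedge\theta^*(X,x))$. By induction on $k$, formulas of $\ID_k$ are sent
to $\FMP_k$. The following are derivable from $E$ in $\LIP_m$.
\begin{itemize}
\item $\Sub(\lambda x.\varphi^*)$, by (a) and induction on $\varphi$.
\item $\Nn(0)$ and $\Nn(x)\to\Nn(s(x))$, by (c).
\item Induction relativized to $\Nn$, for any $\tau$ with $\Sub(\tau)$. Apply (b)
to $\lambda x.\Nn(x)\wedge\tau(x)$.
\item Closure of $\Nn$ under the function symbols. Follow their definitions, using
relativized induction on $\Nn(f(\vec x,y))$ when $f$ is defined by recursion on $y$.
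\item The translations of $(\lfp_1)$ and $(\lfp_2)$, by (c) and (b).
\end{itemize}
Also the universal sentences in $E$ imply their relativizations, and
$\sigma_n^*$ implies $\sigma_n$. Thus a proof of $\sigma_n$ in $\ID^i_m$ is
transformed primitive recursively into a derivation of $E\To\sigma_n$ in $\LIP_m$.

By $\CE(\LIP_m)$ this sequent has a cut-free derivation. Its only quantifier
inferences are first order instances of $(\forall\rL)$ and $(\exists\rR)$.
Interpret all free variables and all non-arithmetical function symbols by $0$.
Let $b$ bound the values of the terms used in those inferences, and let
quantifiers range over $\{0,\dots,b\}$. Truth in this sense is primitive
recursive, every inference of the derivation preserves it, and $E$ is true. So
$\mathsf t(n,x)=0$ for some $x\le b$.
\end{proof}

\section{Semivaluations}\label{s-semi}

From here through Subsection \ref{ss-sound} we reason in $\ID_m$, with the syntax
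of $\LIP_m$ arithmetized. We add free set variables to $\ID_m$. They may occur in
induction and in $(\lfp_2)$, but they are never quantified. Substituting an
abstract for such a variable turns proofs into proofs. So the extension is
conservative, and whatever is proved of a free set variable holds of every
definable set.

A \emph{set} will mean a set defined by a formula, possibly with free variables.
A \emph{family} of sets is given by one formula with a number variable for the
index. A formula, or the set or family it defines, has \emph{level} $k$ if it
uses only predicate symbols of $\ID_k$ and set variables. An induction is called
\emph{external} if it takes place outside $\ID_m$ and produces a separate formula
or proof in each case. The present section needs no external induction.

\subsection{The algebra of contexts}
For a set $U$ of contexts and a set $Z$ of sequents, put
\begin{align*}
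U^\rhd&:=\{(\Sigma\To\Pi):\ \cf\Gamma,\Sigma\To\Pi\text{ for all }\Gamma\in U\},\\
Z^\lhd&:=\{\Gamma:\ \cf\Gamma,\Sigma\To\Pi\text{ for all }(\Sigma\To\Pi)\in Z\}.
\end{align*}
This is a Galois connection. Sets of the form $Z^\lhd$ are called \emph{closed},
and $U^{\rhd\lhd}$ is the least closed set containing $U$. By weakening, a closed
set that contains $\Gamma$ contains every larger context. We order closed sets by
inclusion, written $\le$, and define
$$
\bigwedge_i a_i:=\bigcap_i a_i,\qquad
\bigvee_i a_i:=\Bigl(\bigcup_i a_i\Bigr)^{\rhd\lhd},\qquad
\zero:=\emptyset^{\rhd\lhd},
$$
$$a\to b:=\{\Gamma:\Gamma\cup\Delta\in b\text{ for all }\Delta\in a\}.$$
None of these operations raises the level. We write $Q_i\,a_i$ for the meet if
$Q=\forall$, and for the join if $Q=\exists$.

\begin{lem}\label{l-heyting}
With these operations the closed sets form a Heyting algebra in which every
family has a meet and a join.
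\end{lem}

\begin{proof}
The set $\bigcap_i a_i=(\bigcup_i a_i^\rhd)^\lhd$ is closed. So is $a\to b$, which
equals $Z^\lhd$ for
$Z=\{(\Delta,\Sigma\To\Pi):\Delta\in a,\ (\Sigma\To\Pi)\in b^\rhd\}$.
Suppose $c\wedge a\le b$. If $\Gamma\in c$ and $\Delta\in a$, then
$\Gamma\cup\Delta\in c\wedge a\le b$; hence $c\le a\to b$. Conversely, if
$c\le a\to b$ and $\Gamma\in c\wedge a$, then $\Gamma=\Gamma\cup\Gamma\in b$.
\end{proof}

As in any Heyting algebra, $\wedge$ distributes over all joins. Each formula
determines two closed sets,
$$\lo\varphi:=\{\{\varphi\}\}^{\rhd\lhd},\qquad
\up\varphi:=\{\Gamma:\ \cf\Gamma\To\varphi\}.$$
We also write $\up\Pi:=\{\Gamma:\ \cf\Gamma\To\Pi\}$, where $\Pi$ may be empty.
Note that $\Gamma\in\lo\varphi$ whenever $\varphi\in\Gamma$, and that
$(\Sigma\To\Pi)\in\lo\varphi^\rhd$ iff $\cf\varphi,\Sigma\To\Pi$.

\subsection{Semivaluations and cut-free derivations}

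\begin{defi}
A \emph{semivaluation} is a pair of families $l(\varphi)$, $u(\varphi)$ of closed
sets, indexed by $\varphi\in\FMP_m$, such that $l(\varphi)\le u(\varphi)$,
$l(\bot)=\zero$, and
\begin{align*}
l(\varphi\star\psi)&\le l(\varphi)\star l(\psi), &
u(\varphi)\star u(\psi)&\le u(\varphi\star\psi)\qquad(\star\in\{\wedge,\vee\}),\\
l(\varphi\to\psi)&\le u(\varphi)\to l(\psi), &
l(\varphi)\to u(\psi)&\le u(\varphi\to\psi),\\
l(Qv.\varphi(v))&\le Q_e\,l(\varphi(e)), &
Q_e\,u(\varphi(e))&\le u(Qv.\varphi(v)).
\end{align*}
\end{defi}

One may regard $[l(\varphi),u(\varphi)]$ as the interval of possible values of
$\varphi$. By monotonicity, the displayed inequalities say the following.
\begin{itemize}
\item[$(*)$] If a connective or quantifier is applied to possible values of the
components of a formula, the result is a possible value of the formula.
\end{itemize}

\begin{lem}\label{l-syntactic}
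The pair $(\lo\cdot,\up\cdot)$ is a semivaluation. More generally, if
$\varphi^\bullet$ is the result of substituting a fixed $\tau\in\ABS_m$ for a fixed
set variable $Y$, then $l(\varphi):=\lo{\varphi^\bullet}$,
$u(\varphi):=\up{\varphi^\bullet}$ is a semivaluation.
\end{lem}

\begin{proof}
We have $\lo\varphi\le\up\varphi$ by $(\mathsf{id})$, and $\lo\bot=\zero$ by
$(\bot\rL)$. Each remaining inequality expresses one logical rule.

(1) The inequalities for $\up\cdot$ and $\wedge,\vee,\exists$ restate the right
rules. If $\Gamma\in\lo\varphi\to\up\psi$, then $\Gamma\cup\{\varphi\}\in\up\psi$
and $({\to}\rR)$ applies. If $\Gamma\in\bigwedge_e\up{\varphi(e)}$, take a fresh
variable for $e$ and apply $(\forall\rR)$.

(2) For $\lo\cdot$, recall that $a\le b$ iff $b^\rhd\subseteq a^\rhd$, and that
$(\bigvee_i a_i)^\rhd=\bigcap_i a_i^\rhd$. So the inequalities for
$\wedge,\vee,\forall$ restate the left rules. If
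$(\Sigma\To\Pi)\in\bigcap_e\lo{\varphi(e)}^\rhd$, take a fresh variable for $e$ and
apply $(\exists\rL)$. Finally, if $\Delta\in\up\varphi$ and
$(\Sigma\To\Pi)\in\lo\psi^\rhd$, then $\cf\varphi\to\psi,\Delta,\Sigma\To\Pi$ by
weakening and $({\to}\rL)$. Thus $\{\varphi\to\psi\}\in\up\varphi\to\lo\psi$.

The same proof gives the general statement. Indeed $\bullet$ commutes with the
connectives and quantifiers, $\varphi(e)^\bullet=\varphi^\bullet(e^\bullet)$, and
the fresh variables can be chosen different from $Y$.
\end{proof}

Put $l(\Gamma):=\bigwedge_{\varphi\in\Gamma}l(\varphi)$ and
$u(\Pi):=\bigvee_{\varphi\in\Pi}u(\varphi)$, so that $u(\emptyset)=\zero$.

\begin{lem}[Cut-free soundness]\label{l-cfsound}
If $(l,u)$ is a semivaluation and $\cf\Gamma\To\Pi$, then $l(\Gamma)\le u(\Pi)$.
\end{lem}

\begin{proof}
We use induction, inside $\ID_m$, on the height of the derivation. The axioms hold
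because $l\le u$ and $l(\bot)=\zero$, and $(\bot\rR)$ is trivial. For each other
rule we combine its validity in Heyting algebras with the inequality for its main
formula.

For $({\to}\rL)$, the induction hypothesis gives $l(\Gamma)\le u(\varphi)$ and
$l(\psi)\wedge l(\Gamma)\le u(\Pi)$. Hence
$$l(\varphi\to\psi)\wedge l(\Gamma)\le(u(\varphi)\to l(\psi))\wedge l(\Gamma)
\le l(\psi)\wedge l(\Gamma)\le u(\Pi).$$
For $({\to}\rR)$ it gives $l(\Gamma)\le l(\varphi)\to u(\psi)\le u(\varphi\to\psi)$.
The rules for $\wedge,\vee$ and the rules $(\forall\rL)$, $(\exists\rR)$ are
immediate, using distributivity for $(\vee\rL)$.

For $(\forall\rR)$, substitute any $e$ for the eigenvariable in the derivation of
the premise. This does not increase the height, so $l(\Gamma)\le u(\varphi(e))$ for
all $e$. Therefore $l(\Gamma)\le u(\forall v.\varphi)$. For $(\exists\rL)$ we obtain
in the same way $l(\varphi(e))\wedge l(\Gamma)\le u(\Pi)$ for all $e$, and conclude
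by distributivity.
\end{proof}

\section{Bases of candidates}\label{s-bases}

\subsection{The interpretation}
A \emph{candidate} is a pair $c=(\tau,F)$, where $\tau\in\ABS_m$ and $F$ is a family
of closed sets, indexed by terms, with
$$\lo{\tau(t)}\le F(t)\le\up{\tau(t)}\quad\text{for all terms }t.$$
Formally $\tau$ is a number and $F$ is a set of pairs. Being a candidate is
expressed by a formula of level $0$. Every $\tau\in\ABS_m$ has the candidate
$c_\tau:=(\tau,\ t\mapsto\lo{\tau(t)})$. We write $c_Y$ when $\tau=\lambda x.Y(x)$.

An \emph{environment} $\rho$ assigns terms to finitely many term variables and
candidates to finitely many set variables. Formally it is a list of free variables
of $\ID_m$, and it always covers the free variables of the expressions at hand. We
write $t^\rho$, $\varphi^\rho$, $\tau^\rho$ for the result of substituting the
assigned terms and the abstracts of the assigned candidates.

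We define closed sets $\sem\varphi_\rho$ by external recursion on $\varphi$. The
first order clauses are
$$\sem{p(\vec t)}_\rho:=\lo{p(\vec t)^\rho},\qquad
\sem{X(t)}_\rho:=F(t^\rho)\ \text{ where }\rho(X)=(\tau,F),\qquad
\sem\bot_\rho:=\zero,$$
$$\sem{\varphi\star\psi}_\rho:=\sem\varphi_\rho\star\sem\psi_\rho\quad
(\star\in\{\wedge,\vee,\to\}),\qquad
\sem{Qx.\varphi}_\rho:=Q_t\,\sem\varphi_{\rho[t/x]}.$$
Maehara and Okada interpret $QX.\xi$ by a meet or join over all candidates. We
cannot write this down in $\ID_m$, so we use the following substitute.

\begin{defi}
Suppose that $\FV(\xi)\subseteq\{X\}$ and that $\sem\xi$ has been defined. A
\emph{basis} for $\xi$ is a family $\Bas_\rho$ of candidates, defined without set
variables from the terms assigned by $\rho$, for which $\ID_m$ proves that every
candidate $c$ satisfies
\begin{equation}\tag{B}
\bigwedge_{b\in\Bas_\rho}\sem\xi_{\rho[b/X]}\ \le\ \sem\xi_{\rho[c/X]}\ \le\
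\bigvee_{b\in\Bas_\rho}\sem\xi_{\rho[b/X]}.
\end{equation}
Given a basis, we put
$\sem{QX.\xi}_\rho:=Q_{b\in\Bas_\rho}\,\sem\xi_{\rho[b/X]}$.
\end{defi}

By (B), this value is the meet or join over all candidates. In particular it does
not depend on the choice of basis. The next lemma is the main lemma of Maehara and
Okada. It applies at once to first order formulas, which need no bases.

\begin{lem}\label{l-between}
If $\sem\varphi$ is defined, then
$\lo{\varphi^\rho}\le\sem\varphi_\rho\le\up{\varphi^\rho}$.
\end{lem}

\begin{proof}
We use external induction on $\varphi$. For $X(t)$ the claim is the definition of
a candidate. The other first order cases follow from Lemma \ref{l-syntactic} and
$(*)$.

Let $\varphi=\forall X.\xi$, and write $\varphi^\rho=\forall X.\xi'(X)$. For each
$b=(\tau,F)\in\Bas_\rho$ we have
$\lo{\varphi^\rho}\le\lo{\xi'(\tau)}\le\sem\xi_{\rho[b/X]}$, which gives the lower
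bound. For each $\tau$, condition (B) gives
$\sem\varphi_\rho\le\sem\xi_{\rho[c_\tau/X]}\le\up{\xi'(\tau)}$. Hence
$\sem\varphi_\rho\le\bigwedge_\tau\up{\xi'(\tau)}\le\up{\varphi^\rho}$. The case of
$\exists X.\xi$ is obtained by reversing the order and exchanging $\lo\cdot$ with
$\up\cdot$.
\end{proof}

\subsection{The innermost quantifiers}
We come to the central step. A cut-free derivation of $\Gamma\To\xi(Y)$ may contain
second order formulas of unbounded complexity, so we cannot evaluate all its
formulas by one definition. By Lemma \ref{l-cfsound} we do not have to. It is enough
to give exact values to the first order formulas no deeper than $\xi$, and to leave
all others with their syntactic intervals.

\begin{lem}\label{l-key}
Let $\xi$ be a first order formula with $\FV(\xi)\subseteq\{X\}$. Then the
candidates $c_Y$, where $Y$ ranges over the set variables, form a basis for $\xi$.
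This basis has level $0$.
\end{lem}

\begin{proof}
Fix $\rho$ and a candidate $c=(\tau,F)$. Put
$$a:=\sem\xi_{\rho[c/X]},\qquad a_Y:=\sem\xi_{\rho[c_Y/X]},\qquad
\xi_Y:=\xi^{\rho[c_Y/X]}.$$
We must show $\bigwedge_Y a_Y\le a\le\bigvee_Y a_Y$. We first construct, for each
$Y$, a semivaluation in which $\xi_Y$ has the exact value $a$.

Let $\bullet$ substitute $\tau$ for $Y$. Let $d$ be the depth of $\xi$, and let
$\Cls$ be the set of first order formulas of depth at most $d$. For
$\varphi\in\Cls$ define $V(\varphi)$ by
$$V(Y(t)):=F(t),\qquad V(\alpha):=\lo\alpha\ \text{ for every other atom }\alpha,$$
$$V(\varphi\star\psi):=V(\varphi)\star V(\psi),\qquad
V(Qx.\varphi(x)):=Q_t\,V(\varphi(t)).$$
Since $d$ is a fixed external number, unfolding these clauses $d$ times defines $V$
by a single formula. They are the clauses that define $\sem\xi$, so external
induction on the subformulas of $\xi$ gives $V(\xi_Y)=a$. Moreover,
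\begin{equation}\label{e-V}
\lo{\varphi^\bullet}\le V(\varphi)\le\up{\varphi^\bullet}
\qquad\text{for all }\varphi\in\Cls.
\end{equation}
For $Y(t)$ this holds because $c$ is a candidate, and for other atoms it is clear.
It passes from each depth to the next by Lemma \ref{l-syntactic} and $(*)$. Now put
$$(l(\varphi),u(\varphi)):=
\begin{cases}
(V(\varphi),V(\varphi)) & \text{if }\varphi\in\Cls,\\
(\lo{\varphi^\bullet},\up{\varphi^\bullet}) & \text{otherwise.}
\end{cases}$$

This is a semivaluation. Clearly $l\le u$ and $l(\bot)=\zero$. For a compound
formula in $\Cls$, the components lie in $\Cls$ and the required inequalities are
equalities. For a formula outside $\Cls$, they hold for the semivaluation of Lemma
\ref{l-syntactic}. By \eqref{e-V} we have only shrunk the intervals of its
components, so they still hold.

It also follows from \eqref{e-V} that $\Gamma\in l(\Gamma)$ if
$Y\notin\FV(\Gamma)$, and that $u(\Pi)\le\up\Pi$ if $Y\notin\FV(\Pi)$. We can now
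prove the two inequalities.

(1) Let $\Gamma\in\bigwedge_Y a_Y$, and choose $Y\notin\FV(\Gamma)$. Since
$a_Y\le\up{\xi_Y}$ by Lemma \ref{l-between}, we have $\cf\Gamma\To\xi_Y$. Lemma
\ref{l-cfsound}, for the semivaluation belonging to this $Y$, gives
$$\Gamma\in l(\Gamma)\le u(\xi_Y)=a.$$

(2) Let $\Delta\in a$ and $(\Sigma\To\Pi)\in\bigcap_Y a_Y^\rhd$, and choose
$Y\notin\FV(\Sigma,\Pi)$. Since $\lo{\xi_Y}\le a_Y$ by Lemma \ref{l-between}, we have
$\cf\xi_Y,\Sigma\To\Pi$. Lemma \ref{l-cfsound} gives
$$\Delta\cup\Sigma\in a\wedge l(\Sigma)=l(\xi_Y)\wedge l(\Sigma)\le u(\Pi)\le\up\Pi.$$
Thus $\cf\Delta,\Sigma\To\Pi$ for every such sequent, which means that
$\Delta\in\bigvee_Y a_Y$.
\end{proof}

\subsection{The outer quantifiers}
The remaining layers require only a general fact about inductive definitions.

\begin{lem}[Kleene's basis theorem]\label{l-kleene}
Let $k<m$, and let $\theta(F,\vec x)$ be a formula of level $k$ whose only free
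variables are the set variable $F$ and the number variables $\vec x$. There is a
family $W_{\vec x}$ of level $k+1$, defined without set variables, such that
$$\ID_m\vdash\theta(F,\vec x)\to\theta(W_{\vec x},\vec x).$$
\end{lem}

\begin{proof}
Code $\vec x$ by one variable $x$, and put $\theta$ in the prenex form
$\forall y_1\exists z_1\cdots\forall y_r\exists z_r\,\theta_0$. A function $g$ on
numbers codes a set $F_g:=\{n:g\langle0,n\rangle=0\}$ and Skolem functions
$z_i:=g\langle i,y_1,\dots,y_i\rangle$. For given $\vec y$, the resulting instance of
$\theta_0$ depends on finitely many values of $g$. Let $T(x,q)$ say that no instance
that can be evaluated from the finite sequence $q$ of values is false. This formula
has level $k$ and contains no set variable.

Call a definable function $g$ a \emph{path} if $T(x,q)$ holds for all its initial
segments $q$. If $g$ is a path, then $\theta(F_g,x)$ holds. Conversely, if
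$\theta(F,x)$ holds, then $F$ and its least Skolem functions define a path.

Let $A$ be the predicate of $\ID_{k+1}$ for the least fixed point of the positive
operator
$$X\ \longmapsto\ \{\langle x,q\rangle:\ T(x,q)\to
\forall j\,X\langle x,q^\frown j\rangle\}.$$
Assume $\theta(F,x)$, and let $g$ be a path. The complement of
$\{\langle x,q\rangle:q\text{ is an initial segment of }g\}$ is closed under the
operator. So $\neg A\langle x,\varepsilon\rangle$ by $(\lfp_2)$, where $\varepsilon$
is the empty sequence. By $(\lfp_1)$, if $\neg A\langle x,q\rangle$, then $T(x,q)$
holds and $\neg A\langle x,q^\frown j\rangle$ for some $j$. Starting from
$\varepsilon$ and always choosing the least such $j$, we obtain by induction a path
$h_x$. Its definition uses only $A$ and $x$. Put $W_x:=F_{h_x}$.
\end{proof}

\begin{lem}\label{l-higher}
If $\FV(\xi)\subseteq\{X\}$ and $\sem\xi$ has level $k<m$, then $\xi$ has a basis of
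level $k+1$.
\end{lem}

\begin{proof}
As $\xi$ has no other free set variable, we may assume that $\rho$ assigns only
terms. Apply Lemma \ref{l-kleene} to the formula $\theta(F,\tau,\Gamma,i,\rho)$ that
says
$$(\tau,F)\text{ is a candidate, and }
\bigl(\Gamma\in\sem\xi_{\rho[(\tau,F)/X]}\leftrightarrow i=0\bigr).$$
Let $\Bas_\rho$ consist of those pairs $(\tau,W_{\tau,\Gamma,i,\rho})$ that are
candidates, indexed by the triples $(\tau,\Gamma,i)$. Given a candidate $c$ and a
context $\Gamma$, there is then some $b\in\Bas_\rho$ such that
$\Gamma\in\sem\xi_{\rho[b/X]}$ iff $\Gamma\in\sem\xi_{\rho[c/X]}$. Both inequalities
of (B) follow.
\end{proof}

\begin{prop}\label{p-defined}
If $0\le k\le m$ and $\varphi\in\FMP_k$, then $\sem\varphi$ is defined and has level
$k$.
\end{prop}

\begin{proof}
We use external induction on $\varphi$. The first order clauses do not raise the
level. Let $\varphi=QX.\xi$. If $\xi$ is first order, Lemma \ref{l-key} gives a value
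of level $0$. Otherwise $k\ge1$ and $\sem\xi$ has level $k-1$, so Lemma
\ref{l-higher} gives a value of level $k$.
\end{proof}

\section{Cut elimination}\label{s-cut}

\subsection{Soundness}\label{ss-sound}
The rest is the standard argument. For a term $t$ and for
$\tau=\lambda x.\psi\in\ABS_m$, put
$$\sem t_\rho:=t^\rho,\qquad
\sem\tau_\rho:=(\tau^\rho,\ t\mapsto\sem\psi_{\rho[t/x]}).$$
By Lemma \ref{l-between}, $\sem\tau_\rho$ is a candidate.

\begin{lem}[Substitution]\label{l-subst}
$\sem{\varphi(e)}_\rho=\sem{\varphi(v)}_{\rho'}$, where $\rho'$ is $\rho$ updated so
as to assign $\sem e_\rho$ to $v$.
\end{lem}

\begin{proof}
We use external induction on $\varphi$, first for terms $e$. Only the case
$\varphi=QX.\xi$ needs comment. By the induction hypothesis,
$\sem{\xi(e)}_{\rho[c/X]}=\sem{\xi(v)}_{\rho'[c/X]}$ for every candidate $c$. By (B),
the two sides have the same meet and the same join over their respective bases.

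Now let $e$ be an abstract. For an atom $v(t)$ the claim follows from the case of
terms. A subformula $QX.\xi$ does not contain $v$, so neither it nor its value
changes. The other cases are immediate.
\end{proof}

Put $\sem\Gamma_\rho:=\bigwedge_{\varphi\in\Gamma}\sem\varphi_\rho$ and
$\sem\Pi_\rho:=\bigvee_{\varphi\in\Pi}\sem\varphi_\rho$.

\begin{lem}[Soundness]\label{l-sound}
If $\LIP_m\vdash\Gamma\To\Pi$, then $\ID_m$ proves that
$\sem\Gamma_\rho\le\sem\Pi_\rho$ for every environment $\rho$.
\end{lem}

\begin{proof}
We use external induction on the derivation. Variables that are free only in a
premise, other than eigenvariables, receive arbitrary values. The axioms, the
propositional rules and $(\mathsf{cut})$ are valid in every Heyting algebra.

(1) The rules $(\forall\rL)$ and $(\exists\rR)$ are sound because
$$\sem{\forall v.\varphi}_\rho\le\sem{\varphi(e)}_\rho\le\sem{\exists v.\varphi}_\rho.$$
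This follows from Lemma \ref{l-subst}, together with (B) for the candidate
$\sem e_\rho$ when $v$ is a set variable.

(2) For $(\forall\rR)$, the induction hypothesis and Lemma \ref{l-subst} give
$\sem\Gamma_\rho\le\sem\varphi_{\rho[b/v]}$, where $b$ is an arbitrary value of the
eigenvariable. Let $b$ run through the terms, or through the basis for $\varphi$,
and take the meet. For $(\exists\rL)$, take the join instead and use distributivity.
\end{proof}

\begin{thm}[Local cut elimination]\label{t-local}
If $\LIP_m\vdash\Gamma\To\Pi$, then $\ID_m$ proves the $\Sigma^0_1$ sentence
``$\,\cf\Gamma\To\Pi$''.
\end{thm}

\begin{proof}
Let $\rho$ assign each term variable to itself and $c_X$ to each set variable $X$,
so that $\varphi^\rho=\varphi$. By Lemmas \ref{l-between} and \ref{l-sound},
$$\Gamma\in\bigwedge_{\varphi\in\Gamma}\lo\varphi\le\sem\Gamma_\rho
\le\sem\Pi_\rho\le\up\Pi.\qedhere$$
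\end{proof}

\subsection{Formalization in $\IS$}
The argument has been carried out in $\ID_m$, so it remains only to inspect its
external part. The lemmas of Section \ref{s-semi} are finitely many fixed proofs
with free set variables. Everything else is obtained by recursion on formulas, on
their depth, or on the given derivation. Each step inserts formulas and proofs
already constructed into a fixed proof schema, substitutes abstracts for set
variables, or computes a prenex form with its Skolem functions. These operations are
primitive recursive.

Hence the proof in Theorem \ref{t-local} is a primitive recursive function of the
given derivation. That the output is a proof of the required sentence is a primitive
recursive condition, and it is verified by induction along the same recursions. Thus
Theorem \ref{t-local} is provable in $\IS$.

\begin{proof}[Proof of the Main Theorem]
We argue in $\IS$. By Theorem \ref{t-easy}, $\CE(\LIP_m)$ implies $\CON(\ID^i_m)$. By
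Lemma \ref{l-friedman}, the latter is equivalent to $\CON(\ID_m)$. Finally, assume
$\CON(\ID_m)$ and let $\Gamma\To\Pi$ be derivable in $\LIP_m$. By Theorem
\ref{t-local}, $\ID_m$ proves the $\Sigma^0_1$ sentence that this sequent has a
cut-free derivation. So the sentence is true, and $\CE(\LIP_m)$ holds.
\end{proof}

\begin{rem}
Lemma \ref{l-kleene} uses classical logic, whereas the argument of \cite{Terui18} is
constructive throughout. Nothing is lost in the conclusion: by Lemma
\ref{l-friedman}, Theorem \ref{t-local} also holds with $\ID^i_m$ in place of
$\ID_m$, provably in $\IS$. This includes the local formalization of
\cite[Section 6]{Terui18}, which is stated there for first order sequents.
\end{rem}

\section{Conclusion}

The Takeuti correspondence for $\LIP_m$ follows from the Maehara--Okada model once
one counts the inductive definitions needed to define it. Parameter-freeness is what
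allows Kleene's basis theorem to be applied layer by layer. The saving of one
inductive definition, which makes the count exact, is confined to Lemma
\ref{l-key}. That lemma keeps the idea behind the $\Omega$-rule, that a derivation
with a fresh variable accounts for all instances. But it uses the idea only for the
innermost quantifiers and only for finite derivations, where it reduces to the
soundness of cut-free derivations for a semivaluation.

\end{document}
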